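# Spin and charge of a trapped Fermi gas with long range interaction beyond the gradient catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-$N$ statics and dynamics of the spin-Calogero model from its Schrödinger equation, for any number of spin states and any coupling $\lambda>0$. We first prove a sharp exclusion principle in phase space, valid for arbitrary states with fixed spin populations and bounded energy per particle. It implies that the ground state in a deformed trap is a set of nested phase-space droplets with fractional fillings, and that its spin is locked to its charge. We then prove that the droplets follow the classical one-particle flow at all times, in a harmonic trap with an arbitrary smooth, localized, time-dependent perturbation. The density of each spin component converges in probability. Before the gradient catastrophe the result is the gradientless hydrodynamics of Kulkarni and Abanov. Afterwards the densities are alternating sums over the branches of the multivalued dressed Fermi momenta.

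## I. Introduction

An elongated cloud of cold atoms can be shaped by an additional optical potential, a "knife", and set in motion by switching that potential off. The resulting motion is strongly nonlinear. It is usually described by hydrodynamic equations that rest on an assumption of local equilibrium, as in the treatment of the spin-1/2 gas with contact interaction in Ref. [3].

For the spin-Calogero model (sCM), Kulkarni, Franchini and Abanov [2] showed that the hydrodynamics without gradient terms separates into Riemann–Hopf equations for four dressed Fermi momenta. Kulkarni and Abanov [1] added a harmonic trap and found that the release from a knife is a rotation in phase space. These are approximate descriptions, and their authors restrict them to times before the gradient catastrophe.

The underlying picture is Haldane's exclusion statistics [4]. It describes the thermodynamics of the homogeneous multicomponent gas [5] and was used as a Thomas–Fermi ansatz for spinless particles [6]. Lundholm and Solovej [7] proved local energy bounds for spinless particles, with constants that are not sharp.

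There has been recent progress on the spinless dynamics. Bulchandani and Essler [9] constructed a Wigner operator that obeys the free-streaming equation of Ref. [8] exactly. They left open which initial distribution corresponds to a given local equilibrium state. Sarkar [10] extended their equation to the harmonic trap and suggested its form for a general force. Neither work treats spin. The additional difficulty with spin is that the exchange interaction transfers it nonlocally between particles.

Here we treat $N$ fermions with $p$ spin states and the Hamiltonian

$$
H_0=-\frac{\hbar^2}{2}\sum_{i}\partial_i^2+\frac{\hbar^2}{2}\sum_{i\ne j}\frac{\lambda(\lambda-K_{ij})}{(x_i-x_j)^2}+\frac12\sum_i x_i^2,\qquad \hbar=\frac1N . \tag{1}
$$

The operator $K_{ij}$ exchanges positions, and $\lambda>0$ is fixed. For $p=2$ this is the model of Ref. [1], with lengths divided by $\sqrt N$, energies divided by $N$, and time unchanged. We determine the initial state and every spin density at every later time, without assuming local equilibrium. To our knowledge no such derivation was available for the sCM.

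In Sec. II we define the collective fields and prove the exclusion principle (Theorem 1). In Sec. III we find the ground state in the presence of a knife (Theorem 2). The main result, on the evolution, is Theorem 3 in Sec. IV. Three auxiliary statements are proved in the appendices.

## II. Collective field theory

### A. Microscopic operators

Operators act on $L^2(\mathbb R^N)\otimes(\mathbb C^p)^{\otimes N}$. Let $P_{ij}$ exchange spins, and let $E_i^\sigma$ project spin $i$ on the value $\sigma$. A *state* is a unit vector with $K_{ij}P_{ij}\Psi=-\Psi$ for all $i\neq j$. Introduce the Dunkl momenta [11] and the related operators

$$
\pi_i=-i\hbar\Big(\partial_i-\lambda\sum_{j\ne i}\frac{K_{ij}}{x_i-x_j}\Big),\qquad Z_i=(x_i,\pi_i),\qquad a_i=\frac{x_i+i\pi_i}{\sqrt2}.
$$

Direct computation gives

$$
[x_i,\pi_i]=i\Gamma_i,\qquad \Gamma_i=\hbar\Big(1+\lambda\sum_{j\ne i}K_{ij}\Big),\qquad [x_j,\pi_i]=-i\hbar\lambda K_{ij}\quad(j\ne i). \tag{2}
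$$

For a smooth function $F$ and $j\neq i$ it also gives

$$
\|[F(x_i),\pi_i]\|\le(1+\lambda)\|F'\|_\infty,\qquad \|[F(x_j),\pi_i]\|\le\hbar\lambda\|F'\|_\infty,\qquad \Big[\sum_lF(x_l),\pi_i\Big]=i\hbar F'(x_i). \tag{3}
$$

Note that $\Gamma_i$ is bounded uniformly in $N$ but is not small. We use two groups of standard facts.

**(D1)** [11,12] Let $\mathcal S$ be the Schwartz space multiplied by $\prod_{i<j}|x_i-x_j|^\lambda$. On $\mathcal S$ the $\pi_i$ commute and are essentially self-adjoint. So is $H_0=\frac12\sum_i(\pi_i^2+x_i^2)$, which fixes the boundary conditions in (1). The evolution under $H_0$ preserves $\mathcal S$ and rotates each $Z_i$, sending $x_i$ to $x_i\cos t+\pi_i\sin t$. In particular the unitaries $e^{i\xi\cdot Z_i}$, $\xi\in\mathbb R^2$, preserve $\mathcal S$.

**(D2)** [12,13] Let $\psi_0$ be the scalar function annihilated by all $a_i$. The map $q\mapsto q(a_1^\dagger,\dots,a_N^\dagger)\psi_0$ identifies polynomials with a dense subspace of $L^2(\mathbb R^N)$. On it $K_{ij}$ exchanges the variables of $q$. The self-adjoint operators

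$$
h_i=a_i^\dagger a_i+\hbar\lambda\sum_{j<i}K_{ij}
$$

commute, preserve the degree, and satisfy $H_0=\sum_i h_i+\frac12$. They are simultaneously triangular in the monomial basis. On the monomial with exponents $n_1,\dots,n_N$ the diagonal entry of $h_i$ is

$$
\hbar(n_i+\lambda\,\mathrm{rk}_i),\qquad \mathrm{rk}_i=\#\{j:n_j<n_i\}+\#\{j<i:n_j=n_i\}. \tag{4}
$$

For every $M\le N$, symmetric polynomials in $h_1,\dots,h_M$ and arbitrary polynomials in $h_{M+1},\dots,h_N$ commute with permutations of the first $M$ coordinates.

These facts underlie the known spectrum of the trapped model [14]. We need the following consequence.

Let $\Psi$ have definite spin populations $M_\sigma$. Let $S$ be a set of $r$ spin values, and put $M_S=\sum_{\sigma\in S}M_\sigma$. Take a nonzero spin component of $\Psi$ in which particles $1,\dots,M_S$ have spins in $S$, and normalize it to a scalar function $\psi$. Let $\nu_N$ be $1/N$ times the sum of the spectral measures of all $h_i$ in $\psi$. Define $\nu_N^S$ in the same way with $i\le M_S$. By (D2), $\nu_N$ does not depend on the chosen component.

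**Lemma 1.** We have $\nu_N^S\le\nu_N$, and for every interval $J$

$$
\frac1r\,\nu_N^S(J)+\lambda\,\nu_N(J)\le|J|+(1+\lambda)\hbar .
$$

*Proof.* Project $\psi$ on given unordered values of $\{h_i\}_{i\le M_S}$ and of $\{h_i\}_{i>M_S}$. By (D2), a nonzero projection is a polynomial that is still antisymmetric within each of the $r$ spin groups in $S$. By triangularity, the two collections of values are given by (4) for its leading monomial. By antisymmetry, no integer occurs more than $r$ times among $n_1,\dots,n_{M_S}$.

Suppose $J$ contains $l\ge1$ of the numbers (4). Their ranks are consecutive, so their exponents differ by at most $|J|/\hbar-\lambda(l-1)$. Hence at most $r\,[\,|J|/\hbar-\lambda(l-1)+1\,]$ of them have $i\le M_S$. Multiply by $\hbar/r$ and average over the projections. ∎

### B. Phase-space density

Write $z=(x,k)$. Let $\mathcal A$ be the class of functions $u(z)=\int e^{i\xi\cdot z}\,\hat u(d\xi)$ for which $|\hat u|$ has finite moments of all orders. Set

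$$
\mathrm{Op}_i(u)=\int e^{i\xi\cdot Z_i}\,\hat u(d\xi),\qquad \langle W_\Psi,u\rangle=\langle\Psi,\mathrm{Op}_1(u)\Psi\rangle .
$$

The distribution $W_\Psi$ is the counterpart, in terms of Dunkl operators, of the Weyl-ordered function of Ref. [9]. It describes only the charge. The mean density $\rho_\sigma^N$ of spin $\sigma$ is the expectation of the empirical measure

$$
\mathsf n_\sigma=\frac1N\sum_iE_i^\sigma\,\delta_{x_i}.
$$

Call a sequence of states *regular* if it has definite populations with $M_\sigma/N\to m_\sigma$, and $\langle H_0\rangle\le CN$.

**Proposition 1.** Every regular sequence has a subsequence along which the Fourier transforms of $W_{\Psi_N}$ converge locally uniformly and $\rho^N_\sigma\to\rho_\sigma$ weakly. The limit of $W_{\Psi_N}$ is a probability density $f\le1/(2\pi\lambda)$. Moreover, $\nu_N$ converges weakly to the distribution of $|z|^2/2$ under $f$.

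We call $(f,\rho_\sigma)$ a limit of the sequence. By the definition of $W$, the marginals of $f$ are the limiting distributions of $x_1$ and $\pi_1$. In particular $\sum_\sigma\rho_\sigma=\int f\,dk$.

Rotations and translations of phase space are implemented exactly, by $H_0$ and by linear combinations of $\sum_jx_j$ and $\sum_j\pi_j$. Other Hamiltonian flows are implemented up to an error $1/N$.

**Proposition 2.** Let $G_t\in\mathcal A$ be real. Assume that its Fourier measures are piecewise weakly continuous in $t$ and have locally uniformly bounded moments. Let $\Phi_t$ be its Hamiltonian flow, and let $\mathcal U_t$ solve $i\hbar\,\partial_t\mathcal U_t=\sum_j\mathrm{Op}_j(G_t)\,\mathcal U_t$ with $\mathcal U_0=1$.

(a) $\mathcal U_t$ commutes with all $K_{ij}$ and all spin operators, and $\|\mathcal U_t^*Z_i\,\mathcal U_t-Z_i\|\le C$.

(b) For every $u\in C_c^\infty(\mathbb R^2)$ and every state $\Psi$,

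$$
\big|\langle W_{\mathcal U_t\Psi},u\rangle-\langle W_\Psi,u\circ\Phi_t\rangle\big|\le C/N .
$$

The constants do not depend on $N$ or $\Psi$.

Thus $\mathcal U_t$ maps a regular sequence with limit $f$ to a regular sequence with limit $f\circ\Phi_t^{-1}$. Propositions 2 and 1 are proved in Appendices A and B, respectively. The following version of a known approximation result [18] is proved in Appendix C.

**Lemma 2.** Let $\{A_r\}$ and $\{A_r'\}$ be finite measurable partitions of a square $Q$, with $|A_r|=|A_r'|$. For every $\varepsilon>0$ there is a finite composition $\Phi$ of flows of Hamiltonians in $C_c^\infty(Q)$ such that $|\Phi(A_r)\triangle A_r'|<\varepsilon$ for all $r$.

### C. Exclusion principle

Define

$$
\Lambda_r(s)=\min\Big\{s,\ r\Big(\frac1{2\pi}-\lambda s\Big)\Big\},\qquad c_r=\frac{r}{2\pi(1+\lambda r)} .
$$

The function $\Lambda_r$ is concave, and its only corner is at $s=c_r$.

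**Theorem 1.** Let $(f,\rho_\sigma)$ be a limit of a regular sequence. For every set $S$ of $r$ spin values and almost every $x$,

$$
\rho_S(x):=\sum_{\sigma\in S}\rho_\sigma(x)\le\int\Lambda_r\big(f(x,k)\big)\,dk . \tag{5}
$$

In particular $f\le c_p$ almost everywhere.

*Proof.* We deform the state so that Lemma 1 counts only the particles in a chosen interval.

Fix a bounded open interval $I$, a bounded measurable set $\Omega\subset I\times\mathbb R$, and $\varepsilon>0$. Let $D=\{|z|^2/2<s_0\}$ with $2\pi s_0=|\Omega|$. Lemma 2 gives $\Phi$ with $|\Phi(\Omega)\triangle D|<\varepsilon$.

Choose $F\in C_c^\infty(\mathbb R)$ such that $\varphi=1-F'$ vanishes on $\bar I$ and is positive elsewhere. For $\kappa>0$ the shear $\Sigma_\kappa(x,k)=(x,k+\kappa\varphi(x))$ is the flow of $\kappa F(x)$ followed by a translation. Let $\mathcal U$ implement first $\Sigma_\kappa$ and then $\Phi$. By (3) and Proposition 2(a),

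$$
\mathcal U^*Z_i\,\mathcal U=\big(x_i,\ \pi_i+\kappa\varphi(x_i)\big)+B_i, \tag{6}
$$

where $\|B_i\|$ is bounded independently of $N$ and $\kappa$. The sequence $\mathcal U\Psi_N$ has phase-space density $f\circ(\Phi\Sigma_\kappa)^{-1}$. Let $\nu$ and $\nu^S$ be subsequential limits of its measures from Lemma 1. We bound $\int\theta\,d\nu^S$ from both sides, with $\theta(s)=(1+s/\kappa)^{-1}$.

*Lower bound.* Take $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$. Put $\zeta_i=\zeta(x_i)$, $\tilde h_i=\mathcal U^*h_i\,\mathcal U\ge0$ and $\Theta=\theta(\tilde h_i)$. Expanding $\|\Theta^{1/2}\psi-\Theta^{-1/2}\zeta_i\psi\|^2\ge0$ gives

$$
\langle\psi,\Theta\psi\rangle\ge\langle\psi,(2\zeta_i-\zeta_i^2)\psi\rangle-\kappa^{-1}\langle\zeta_i\psi,\tilde h_i\zeta_i\psi\rangle .
$$

The operator $h_i-\frac12(x_i^2+\pi_i^2)$ is uniformly bounded, and $\varphi\zeta=0$. By (3) and (6), the last quadratic form is therefore at most $C(1+\|x_i\psi\|^2+\|\pi_i\psi\|^2)$, with $C$ independent of $\kappa$. Sum over $i\le M_S$, and use $2\zeta-\zeta^2\ge\zeta$ and the energy bound. This yields

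$$
\int\theta\,d\nu^S\ge\int\zeta\rho_S\,dx-C/\kappa . \tag{7}
$$

*Upper bound.* Lemma 1 gives

$$
\int\theta\,d\nu^S\le r\big(s_0-\lambda\nu([0,s_0])\big)+\int_{s>s_0}\theta\,d\nu .
$$

Now use Proposition 1 to express $\nu$ through $f$. Since $f$ is bounded and $\Sigma_\kappa$ fixes $\Omega$ pointwise, we obtain

$$
\int\theta\,d\nu^S\le\int_\Omega r\Big(\frac1{2\pi}-\lambda f\Big)dz+\int_{\Omega^c}\theta\Big(\frac{|\Phi\Sigma_\kappa z|^2}{2}\Big)f\,dz+C'\varepsilon , \tag{8}
$$

where $C'$ depends only on $r$ and $\lambda$.

As $\kappa\to\infty$, the factor $\theta$ in the last integral tends to $1$ for $x\in\bar I$. It tends to $0$ for other $x$, because its argument then grows like $\kappa^2$. Combine (7) and (8), and let $\kappa\to\infty$, then $\zeta\uparrow1_I$, then $\varepsilon\to0$:

$$
\int_I\rho_S\,dx\le\int_\Omega r\Big(\frac1{2\pi}-\lambda f\Big)dz+\int_{(I\times\mathbb R)\setminus\Omega}f\,dz .
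$$

Let $\Omega$ exhaust the set $\{f>c_r\}\cap(I\times\mathbb R)$, which has finite area. The right side becomes $\int_{I\times\mathbb R}\Lambda_r(f)\,dz$. Since $I$ is arbitrary, (5) follows.

For $r=p$ the left side of (5) equals $\int f\,dk$. This forces $\Lambda_p(f)=f$, that is, $f\le c_p$. ∎

### D. Locking of spin to charge

Let $\Omega_1\supset\dots\supset\Omega_p\supset\Omega_{p+1}=\emptyset$ be bounded measurable sets. The associated *nested droplet* is

$$
f_\sigma=\sum_{r\ge\sigma}\frac{1_{\Omega_r\setminus\Omega_{r+1}}}{2\pi(1+\lambda r)},\qquad f=\sum_\sigma f_\sigma . \tag{9}
$$

Thus $f=c_r$ on the shell $\Omega_r\setminus\Omega_{r+1}$. Checking each shell gives

$$
\Lambda_r(f)=f_1+\dots+f_r . \tag{10}
$$

The masses $m_\sigma=\int f_\sigma\,dz$ determine the areas of the droplets:

$$
|\Omega_r|=2\pi s_r,\qquad s_r=m_r+\lambda\sum_\sigma\min(m_\sigma,m_r). \tag{11}
$$

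**Corollary.** Suppose that $W_{\Psi_N}$ converges, along a regular sequence, to the function $f$ in (9), and that $M_\sigma/N\to\int f_\sigma\,dz$. Then $\mathsf n_\sigma$ converges weakly, in probability, to the density $\int f_\sigma\,dk$.

*Proof.* By (5) and (10), any limit satisfies

$$
\rho_1+\dots+\rho_r\le\int(f_1+\dots+f_r)\,dk .
$$

Both sides have the same integral over $x$, so they are equal. This identifies the mean densities.

It remains to bound the fluctuations. Let $\mathcal O=\sum_\sigma\int\varphi_\sigma\,d\mathsf n_\sigma$, where the $\varphi_\sigma$ are smooth and Lipschitz. After rescaling and adding a constant, we may assume $\pi/6\le\mathcal O\le\pi/3$. By (3), $\|[\mathcal O,Z_1]\|=O(1/N)$.

Normalize the vectors $\sin(\mathcal O)\Psi_N$ and $\cos(\mathcal O)\Psi_N$. They form regular sequences with the same populations. By the commutator bound, their subsequential limits $f'$ and $f''$ satisfy

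$$
f=qf'+(1-q)f'',\qquad \tfrac14\le q\le\tfrac34 .
$$

By Theorem 1, both $\int\Lambda_r(f')\,dz$ and $\int\Lambda_r(f'')\,dz$ are at least $m_1+\dots+m_r=\int\Lambda_r(f)\,dz$. Hence the concavity inequality for $\Lambda_r$ is an equality almost everywhere. Where $f=c_r$, the corner of $\Lambda_r$ forces $f'=f''=c_r$. Where $f=0$, both vanish. So $f'=f$.

By the first paragraph, $\mathcal O$ now has the same limiting mean in $\Psi_N$ and in the normalized state $\sin(\mathcal O)\Psi_N$. This says that the covariance of $\mathcal O$ and $\sin^2\mathcal O$ in $\Psi_N$ tends to zero. The derivative of $\sin^2$ is at least $\sqrt3/2$ on $[\pi/6,\pi/3]$, so the variance of $\mathcal O$ tends to zero as well. ∎

## III. Static solutions

We now add a knife, which may depend on spin:

$$
H_U=H_0+\sum_{i,\sigma}E_i^\sigma\,U_\sigma(x_i).
$$

The real functions $U_\sigma$ are only assumed bounded and continuous. In particular, the knife may cut the cloud into several pieces.

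Take chemical potentials $\mu_\sigma$ such that the functions $y_\sigma(x)=\mu_\sigma-x^2/2-U_\sigma(x)$ are ordered, $y_1\ge\dots\ge y_p$. Define

$$
e_r(x)=y_r-\lambda\sum_{\sigma<r}(y_\sigma-y_r),\qquad \Omega_r=\{k^2/2<e_r(x)\}. \tag{12}
$$

These sets are nested, because $e_r-e_{r+1}=(1+\lambda r)(y_r-y_{r+1})$. Let $f_\sigma^*$ and $f^*$ be the droplet (9), with masses $m_\sigma$. We require $\sum_\sigma m_\sigma=1$.

For a spin-independent knife $U$ the ordering is no restriction. Given any $m_1\ge\dots\ge m_p\ge0$ with sum $1$, choose $\epsilon_r$ so that the set $\{|z|^2/2+U(x)<\epsilon_r\}$ has the area (11). Then take $\mu_1=\epsilon_1$ and $\mu_r-\mu_{r+1}=(\epsilon_r-\epsilon_{r+1})/(1+\lambda r)$.

**Theorem 2.** Let $M_\sigma/N\to m_\sigma$, and let $E_N$ be the lowest energy of $H_U$ with these populations. Then

$$
\frac{E_N}{N}\to\mathcal E^*=\sum_\sigma\int\Big(\frac{|z|^2}2+U_\sigma(x)\Big)f_\sigma^*\,dz .
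$$

For any states with these populations and energy at most $E_N+o(N)$, the distribution $W_{\Psi_N}$ converges to $f^*$, and $\mathsf n_\sigma$ converges in probability to $\int f_\sigma^*\,dk$.

*Proof. Lower bound.* Let $(f,\rho_\sigma)$ be a limit of a regular sequence with these populations. By lower semicontinuity of second moments, the lower limit of the energy per particle along that subsequence is at least

$$
\sum_\sigma\mu_\sigma m_\sigma+\int\frac{k^2}2f\,dz-\sum_\sigma\int y_\sigma\rho_\sigma\,dx .
$$

Summation by parts gives

$$
\sum_\sigma y_\sigma\rho_\sigma=y_p\sum_\sigma\rho_\sigma+\sum_{r<p}(y_r-y_{r+1})(\rho_1+\dots+\rho_r).
$$

Applying Theorem 1 to the last sum, we bound the energy per particle from below by

$$
\sum_\sigma\mu_\sigma m_\sigma-\int Q_z\big(f(z)\big)\,dz,\qquad Q_z(s)=\Big(y_p-\frac{k^2}2\Big)s+\sum_{r<p}(y_r-y_{r+1})\Lambda_r(s). \tag{13}
$$

The function $Q_z$ is concave on $[0,c_p]$. Its slope on $(c_{r-1},c_r)$, with $c_0=0$, is $e_r(x)-k^2/2$. For almost every $z$ its unique maximizer is therefore $f^*(z)$. By (10), the expression (13) equals $\mathcal E^*$ at $f=f^*$. It is strictly larger for any other $f$.

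*Upper bound.* Start from the state $\Psi_N^0$ whose polynomial in (D2) is the product of the Vandermonde determinants of the spin groups. Up to a factor, this is the only polynomial of its degree with that antisymmetry. Hence it is an eigenvector of all symmetric polynomials in the $h_i$. Its exponents are $0,\dots,M_\sigma-1$ for each $\sigma$.

By (4), an exponent $n\approx Nv$ gives the eigenvalue $v+\lambda\sum_\sigma\min(m_\sigma,v)+o(1)$. For $m_{r+1}<v<m_r$ each exponent occurs $r$ times; here $m_{p+1}=s_{p+1}=0$. So the measures $\nu_N$ have uniformly bounded support and converge to the density $2\pi c_r$ on $(s_{r+1},s_r)$.

The state is an eigenstate of $H_0$, so $W$ is rotation invariant. Proposition 1 then identifies its limit $f^0$ as the nested droplet of concentric discs with the areas (11). Also $\langle H_0\rangle/N\to\int\frac12|z|^2f^0\,dz$.

Fix a square containing these discs and $\Omega_1$. Lemma 2 gives a map $\Phi$, supported in the square, that sends each disc to the corresponding $\Omega_r$ up to arbitrarily small area. Apply the unitary $\mathcal U$ of Proposition 2 to $\Psi_N^0$. The new limit $f^0\circ\Phi^{-1}$ is again a nested droplet with masses $m_\sigma$. The Corollary gives its spin densities, and hence its knife energy.

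No energy is lost at infinity in this limit. Indeed, by the exact rotation property in (D1), along the flow of $G\in C_c^\infty$ we have

$$
\frac{d}{dt}\frac{\langle H_0\rangle}{N}=\big\langle W,\{|z|^2/2,\,G\}\big\rangle ,
$$

and the Poisson bracket has compact support. Integrating and using Proposition 2 gives

$$
\langle H_0\rangle/N\to\int\tfrac12|z|^2\,f^0\circ\Phi^{-1}\,dz .
$$

These trial energies come arbitrarily close to $\mathcal E^*$.

*Conclusion.* The two bounds give $E_N/N\to\mathcal E^*$. States with energy at most $E_N+o(N)$ are regular. By the strict inequality after (13), all their limits have $f=f^*$. The Corollary completes the proof. ∎

These states give equality in (5) for every $S=\{1,\dots,r\}$, so Theorem 1 is sharp. For $p=2$ and $U=0$ the boundaries are the circles

$$
k^2+x^2=2(1+\lambda)m_1+2\lambda m_2,\qquad k^2+x^2=2(1+2\lambda)m_2,
$$

as found in Ref. [1]. Theorem 2 plays the role that the Thomas–Fermi limit of Ref. [16] plays for weakly coupled fermions, although here the coupling stays fixed.

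## IV. Dynamics

At $t=0$ the knife is removed, and the gas evolves according to

$$
i\hbar\,\partial_t\Psi_N=\Big(H_0+\sum_jV(x_j,t)\Big)\Psi_N .
$$

Here $V(\cdot,t)$ is any real Schwartz function that depends piecewise continuously on $t$. The case $V=0$ is the protocol of Ref. [1]. We do not assume that $V$ preserves integrability. Let $\Phi_t$ be the flow of

$$
\dot x=k,\qquad \dot k=-x-\partial_xV(x,t).
$$

**Theorem 3.** Let the initial states be as in Theorem 2. For every fixed $t$ and every $\sigma$, the measure $\mathsf n_\sigma$ in the state $\Psi_N(t)$ converges weakly, in probability, to

$$
\rho_\sigma(x,t)=\sum_{r\ge\sigma}\frac{\ell_r(x,t)-\ell_{r+1}(x,t)}{2\pi(1+\lambda r)},\qquad \ell_r(x,t)=\big|\{k:(x,k)\in\Phi_t\Omega_r\}\big| . \tag{14}
$$

The spin-resolved Wigner functions converge as well. For every $u\in\mathcal A$,

$$
\langle\Psi_N(t),E_1^\sigma\,\mathrm{Op}_1(u)\Psi_N(t)\rangle\to\int u\;f_\sigma^*\circ\Phi_t^{-1}\,dz . \tag{15}
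$$

*Proof.* Pass to the interaction picture with respect to $H_0$. By (D1) the generator becomes $\sum_j\mathrm{Op}_j(G_t)$ with

$$
G_t(z)=V(x\cos t+k\sin t,\,t).
$$

This satisfies the hypotheses of Proposition 2. Combining its flow with the exact rotation, we find that $\Psi_N(t)$ is regular and has the limit $f^*\circ\Phi_t^{-1}$.

This limit is the nested droplet built on the sets $\Phi_t\Omega_r$. Its masses are unchanged because $\Phi_t$ preserves area, and the populations $M_\sigma$ are conserved. The Corollary gives (14).

For (15), apply to $\Psi_N(t)$ one more exact rotation, which turns $\xi\cdot Z_1$ into $|\xi|x_1$. The Corollary then gives (15) for $u=e^{i\xi\cdot z}$. Dominated convergence extends it to $\mathcal A$. ∎

For spin 1/2, Eq. (14) gives the charge and spin densities

$$
\rho_1+\rho_2=\frac{\ell_1}{2\pi(1+\lambda)}+\frac{\ell_2}{2\pi(1+\lambda)(1+2\lambda)},\qquad \rho_1-\rho_2=\frac{\ell_1-\ell_2}{2\pi(1+\lambda)} . \tag{16}
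$$

Suppose first that each droplet is bounded by two smooth graphs $k_{Rr}(x,t)$ and $k_{Lr}(x,t)$. These satisfy the forced Riemann–Hopf equation $k_t+kk_x=-x-\partial_xV$, and $\ell_r=k_{Rr}-k_{Lr}$. Equation (16) then reproduces the gradientless hydrodynamics of Ref. [1]. The restriction to a hydrodynamic sector assumed there is the condition $k_{L1}<k_{L2}\le k_{R2}<k_{R1}$. It expresses the nesting of the droplets, which the flow preserves.

After the gradient catastrophe a vertical line crosses the boundary of $\Phi_t\Omega_r$ at several points $k^{(1)}>k^{(2)}>\dots>k^{(2n)}$. Equations (14) and (16) remain valid, with

$$
\ell_r=k^{(1)}-k^{(2)}+k^{(3)}-\dots-k^{(2n)} . \tag{17}
$$

Reference [1] discards these multivalued solutions because gradient terms become important. Theorem 3 shows that they nevertheless give the exact macroscopic densities. Whatever oscillations the gradient terms produce vanish when averaged against a fixed test function. Alternating sums of this kind are known for free fermions and for the zero-dispersion limit of the Benjamin–Ono equation [17].

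## V. Conclusions

We have derived the zero-temperature hydrodynamics of the sCM from the microscopic model, for all $p$, all $\lambda>0$ and all fixed times. Charge is transported by the classical flow in any state. For ground states, the exclusion principle (5) is saturated and stays saturated, and this determines the spin densities without any separate equation for spin transport.

For $p=1$, Theorem 2 identifies, at zero temperature and to leading order, the initial distribution asked for in Ref. [9]. Proposition 2 gives the force term suggested in Ref. [10], with an error $O(1/N)$.

Several questions remain open. Theorems 2 and 3 require nested droplets, so they do not cover the partial-overlap and no-overlap regimes of Ref. [2], or positive temperature. The force during the evolution must be independent of spin. We have obtained neither a convergence rate for the spin densities nor the microscopic form of the dispersive shocks.

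## Appendix A. Transport of the charge density

The argument adapts an idea of Helton and Howe and of Carey and Pincus [15]: traces of commutators of almost commuting operators depend only on their classical symbols. We do not use their theorems.

Fix a state $\Psi$ with components in $\mathcal S$, and write $\omega(B)=\langle\Psi,B\Psi\rangle$. The final estimates involve only bounded operators, so they extend to all states by density. Drop the index $1$, writing $Z=(X,Y)$, $\Gamma$, $a$, $\mathrm{Op}$, and $w_\xi=e^{i\xi\cdot Z}$. For $b>0$ put

$$
\mathsf D=\begin{pmatrix}0&a^\dagger\\ a&0\end{pmatrix},\qquad \mathsf R=(\mathsf D-i\sqrt b)^{-1}.
$$

By (D2), $\mathsf D$ is a direct sum of finite Hermitian blocks, so it is self-adjoint.

A *word* is a finite product of operators $w_\xi$ and entries of $\mathsf R$. Constants in $O(\hbar)$ may depend on $\lambda$, $b$ and the length of the words, and polynomially on the vectors that occur. They do not depend on $N$ or $\Psi$.

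Replace $Z$ by $Z+\epsilon vH$, with $v\in\mathbb R^2$ and $H$ bounded. By the Duhamel and resolvent formulas, the derivative of a word $B$ at $\epsilon=0$ has the form

$$
\partial_vB(H)=\int B'HB''\,dm , \tag{A1}
$$

where $B'$, $B''$ are words and $m$ is a finite complex measure. The same formulas give a chain rule: if $[T,Z]=vH$, then $[T,B]=\partial_vB(H)$, and sums of such terms are treated by linearity.

**Cyclicity.** For words $A$ and $B$,

$$
\omega(A\Gamma B)=\omega(B\Gamma A)+O(\hbar). \tag{A2}
$$

To see this, let $B^{(j)}=K_{1j}BK_{1j}$ for $j\ne1$. By (2) and the chain rule, $\|[Z_j,A]\|=O(\hbar)$. A second application gives $\|[A,B^{(j)}]\|=O(\hbar)$. Since $K_{1j}\Psi=-P_{1j}\Psi$ and words commute with spin operators,

$$
\omega(AK_{1j}B)-\omega(BK_{1j}A)=-\omega\big(P_{1j}[A,B^{(j)}]\big)=O(\hbar).
$$

Insert this in the definition (2) of $\Gamma$ to obtain (A2).

**A trace functional.** Let $\varrho=|\Psi\rangle\langle\Psi|$. For an expression $B$ in $Z$, define

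$$
\tau_v(B)=\mathrm{Tr}\,\frac{d}{d\epsilon}\Big|_{\epsilon=0}B[Z+\epsilon v\varrho].
$$

For a word, (A1) gives $\tau_v(B)=\int\omega(B''B')\,dm$. In particular,

$$
\tau_v(\mathrm{Op}(u))=\langle W_\Psi,v\cdot\nabla u\rangle .
$$

We regard $\Gamma=-i[X,Y]$ as an expression in $Z$ too. Its derivative is $i[T,\varrho]$, where $T=v_1Y-v_2X$. Also $[T,Z]=-iv\Gamma$.

Let $A_1$, $A_2$ be words and put $B=A_2A_1$. Cyclicity of the trace, the chain rule and (A2) give

$$
\begin{aligned}
\tau_v(A_1\Gamma A_2)&=\mathrm{Tr}\big(\Gamma\,\partial_vB(\varrho)\big)-i\,\omega([T,B])\\
&=\int\big[\omega(B''\Gamma B')-\omega(B'\Gamma B'')\big]\,dm=O(\hbar).
\end{aligned} \tag{A3}
$$

Below we apply $\tau_v$ to two operator identities. Their proofs use only $[X,Y]=i\Gamma$ on the invariant core $\mathcal S$. The perturbation $\epsilon v\varrho$ preserves that core and keeps $\Gamma$ bounded. The identities therefore hold for the perturbed pair as well, and may be differentiated in $\epsilon$.

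**Proof of Proposition 2.** Write $\eta\wedge\xi=\eta_1\xi_2-\eta_2\xi_1$. The last relation in (3), after a rotation, gives

$$
\frac i\hbar\Big[\sum_j\mathrm{Op}_j(G),\,Z_i\Big]=\big(\mathrm{Op}_i(\partial_kG),\,-\mathrm{Op}_i(\partial_xG)\big). \tag{A4}
$$

The right side is bounded uniformly in $N$. The generator is spin independent and symmetric in the coordinates. This proves (a).

From (A4) and Duhamel's formula,

$$
\frac i\hbar\Big[\sum_je^{i\eta\cdot Z_j},\,w_\xi\Big]=(\eta\wedge\xi)\int_0^1w_{\alpha\xi}\,w_\eta\,w_{(1-\alpha)\xi}\,d\alpha . \tag{A5}
$$

Differentiating $w_{t\eta}w_{t\xi}w_{(1-t)(\xi+\eta)}$ in $t$ gives the first identity:

$$
w_\eta w_\xi-w_{\xi+\eta}=-i(\eta\wedge\xi)\int_{0<s<t<1}w_{t\eta}w_{s\xi}\,\Gamma\,w_{(t-s)\xi}w_{(1-t)(\xi+\eta)}\,ds\,dt .
$$

Apply $\tau_v$ with $v=(-\eta_2,\eta_1)$, so that $v\cdot\eta=0$ and $v\cdot\xi=\eta\wedge\xi$. The right side is $O(\hbar)$ by (A3). On the left, $\tau_v(w_\eta w_\xi)$ is $i$ times the expectation of (A5), and $\tau_v(w_{\xi+\eta})=i(\eta\wedge\xi)\,\omega(w_{\xi+\eta})$.

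Since $\{e^{i\xi\cdot z},e^{i\eta\cdot z}\}=(\eta\wedge\xi)e^{i(\xi+\eta)\cdot z}$, integration over $\xi$ and $\eta$ yields

$$
\omega\Big(\frac i\hbar\Big[\sum_j\mathrm{Op}_j(G),\,\mathrm{Op}(u)\Big]\Big)=\langle W_\Psi,\{u,G\}\rangle+O(\hbar). \tag{A6}
$$

For $s$ between $0$ and $t$, put $u_s=u\circ\Phi_t\circ\Phi_s^{-1}$. These functions form a bounded family in $C_c^\infty$ and satisfy $\partial_su_s+\{u_s,G_s\}=0$. By (A6), the $s$-derivative of $\langle W_{\mathcal U_s\Psi},u_s\rangle$ is $O(\hbar)$. This proves (b). ∎

## Appendix B. The limiting density and the operators $h_i$

We prove Proposition 1.

**Compactness.** Put $\chi_N(\xi)=\omega(w_\xi)$. By (2),

$$
\|Z_\mu w_\xi\Psi\|\le\|Z_\mu\Psi\|+(1+\lambda)|\xi|,
$$

where $Z_\mu$ denotes $X$ or $Y$. The energy bound and Duhamel's formula make the $\chi_N$ locally uniformly Lipschitz. The energy bound also makes $\rho_\sigma^N$ and $\nu_N$ tight.

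Pass to a subsequence with limits $\chi$, $\rho_\sigma$ and $\nu$. Let $W$ be the tempered distribution with characteristic function $\chi$. Define

$$
u_b(z)=\frac1{b+|z|^2/2},\qquad R_b=(b+a^\dagger a)^{-1},\qquad \mathcal D=\frac1N\sum_i(b+h_i)^{-1}.
$$

We compare $\omega(\mathcal D)$ with $\langle W_\Psi,u_b\rangle$ by showing that they change in the same way under translations.

**Step 1.** We claim that

$$
\tau_v(R_b)=\langle W_\Psi,v\cdot\nabla u_b\rangle+O(\hbar). \tag{B1}
$$

Let $\mathsf d(z)$ be the matrix $\mathsf D$ with $a$ replaced by $(x+ik)/\sqrt2$, and let $\mathsf r=(\mathsf d-i\sqrt b)^{-1}$. The Fourier transforms of the entries of $\mathsf r$ are multiples of the Bessel function $K_0(\sqrt{2b}\,|\xi|)$ and of its first derivatives. They are integrable and decay exponentially, so the entries belong to $\mathcal A$.

Duhamel's formula gives the second identity:

$$
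Z_\mu w_\xi=-i\,\partial_{\xi_\mu}w_\xi+\int_0^1[Z_\mu,w_{\alpha\xi}]\,w_{(1-\alpha)\xi}\,d\alpha .
$$

By the chain rule, the last term is an integral of operators $A_1\Gamma A_2$. Integrate this identity against the Fourier transform of $\mathsf r\,e^{-|z|^2/n}$, and integrate by parts. We find that

$$
(\mathsf D-i\sqrt b)\,\mathrm{Op}\big(\mathsf r\,e^{-|z|^2/n}\big)-\mathrm{Op}\big(e^{-|z|^2/n}\big)
$$

is an integral of such operators. Multiply by $\mathsf R$ on the left and let $n\to\infty$. The Fourier transforms converge in every polynomially weighted $L^1$ norm, and $\mathrm{Op}(e^{-|z|^2/n})\to1$ strongly.

Hence each entry of $\mathrm{Op}(\mathsf r)-\mathsf R$ is an integral of operators $A_1\Gamma A_2$ against a measure with finite moments. The upper left entry is $i\sqrt b\,(\mathrm{Op}(u_b)-R_b)$. Now (A3) gives (B1).

With $\gamma=(v_1+iv_2)/\sqrt2$, the resolvent formula also gives

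$$
\tau_v(R_b)=-2\,\mathrm{Re}\big[\gamma\,\omega(R_b^2a^\dagger)\big]. \tag{B2}
$$

**Step 2.** Let $h_j'$ be the operators of (D2) for the particle ordering $2,3,\dots,N,1$. From (2),

$$
h_ja^\dagger=a^\dagger h_j'\quad(j\ge2),\qquad h_1a^\dagger=a^\dagger(h_1'+\hbar),\qquad h_1'+\hbar=aa^\dagger .
$$

Symmetric functions of the $h_j'$ and of the $h_j$ coincide, because they commute with all permutations. For $\hbar<b/2$ it follows that

$$
[\mathcal D,a^\dagger]=\hbar\,(R_b-R_{b-\hbar})\,a^\dagger=-\hbar^2R_bR_{b-\hbar}\,a^\dagger .
$$

The unitary $\mathcal T_v=\exp\big[\hbar^{-1}\sum_j(\gamma a_j^\dagger-\bar\gamma a_j)\big]$ translates every $Z_j$ by $v$. Let $\omega_t$ be the expectation in $\mathcal T_{tv}\Psi$. Then

$$
\frac d{dt}\,\omega_t(\mathcal D)=-2\,\mathrm{Re}\big[\gamma\,\omega_t(R_bR_{b-\hbar}a^\dagger)\big].
$$

The operator $R_ba^\dagger$ is bounded uniformly in $N$, so we may replace $R_{b-\hbar}$ by $R_b$ at a cost $O(\hbar)$. By (B1) and (B2), the derivative equals $\frac d{dt}\omega_t(\mathrm{Op}(u_b))+O(\hbar)$. Thus the difference $\omega(\mathcal D)-\omega(\mathrm{Op}(u_b))$ changes by only $O(\hbar)$ under any fixed translation.

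**Step 3.** Both terms of this difference vanish for distant translations, when $N\to\infty$ first and then $|v|\to\infty$. For the second term this is the Riemann–Lebesgue lemma applied to $\hat u_b\chi$.

For the first, note that $a_ia_i^\dagger-h_i$ is uniformly bounded, and hence so is $(b+h_i)^{-1/2}a_i$. The identity $\gamma\,\mathcal T_v\Psi=a_i\mathcal T_v\Psi-\mathcal T_va_i\Psi$ and the energy bound then give

$$
\langle\mathcal T_v\Psi,\mathcal D\,\mathcal T_v\Psi\rangle\le C/|v|^2 .
$$

We conclude that

$$
\int\frac{d\nu(s)}{b+s}=\langle W,u_b\rangle\qquad\text{for all }b>0. \tag{B3}
$$

**Step 4.** By Lemma 1, $0\le d\nu\le ds/\lambda$. Differentiating (B3) in $b$ therefore gives

$$
0\le\Big\langle W,\frac{b\,u_b^2}{2\pi}\Big\rangle\le\frac1{2\pi\lambda}.
$$

The same bound holds for every translate of $W$, since translated sequences are regular. The functions $b\,u_b^2/2\pi$ form an approximate identity as $b\to0$. Hence $W$ is a function $f$ with $0\le f\le1/(2\pi\lambda)$. Its integral is $\chi(0)=1$, because $\chi$ is continuous.

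Finally, (B3) says that $\nu$ and the distribution of $|z|^2/2$ under $f$ have the same Stieltjes transform. So they coincide. ∎

## Appendix C. Rearrangement of droplets

We prove Lemma 2. Approximate both partitions by unions of cells of a fine square grid, with equally many cells in corresponding parts. It suffices to realize any permutation of the cells up to arbitrarily small area. Permutations are generated by exchanges of adjacent cells, so it suffices to realize one such exchange.

Put the origin at the center of the rectangle formed by the two cells. Choose a smooth norm $\|\cdot\|$ whose unit ball lies inside the rectangle and fills all but an arbitrarily small part of it. The Hamiltonian $\|z\|^2$ is homogeneous of degree two, so all its nonzero orbits have the same period. By central symmetry, its half-period map is $z\mapsto-z$. This map exchanges the two cells.

Replace the Hamiltonian by $g(\|z\|^2)$. Here $g$ is smooth, is constant near $0$, has slope $1$ on $[\delta,1-\delta]$, and vanishes on $[1-\delta/2,\infty)$. The new flow is supported in the rectangle. At the same half-period it agrees with $z\mapsto-z$ outside a set of arbitrarily small area in the rectangle. ∎

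## References

1. M. Kulkarni and A. G. Abanov, *Cold Fermi-gas with long range interaction in a harmonic trap*, arXiv preprint (June 2010).
2. M. Kulkarni, F. Franchini and A. G. Abanov, *Nonlinear dynamics of spin and charge in spin-Calogero model*, arXiv:0904.3762.
3. S. Scopa, P. Calabrese and L. Piroli, *Generalized hydrodynamics of the repulsive spin-1/2 Fermi gas*, arXiv:2209.00700.
4. F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).
5. Y. Kato and Y. Kuramoto, *Fractional exclusion statistics for the multicomponent Sutherland model*, arXiv:cond-mat/9601128.
6. D. Sen and R. K. Bhaduri, *Thomas-Fermi method for particles obeying generalized exclusion statistics*, arXiv:cond-mat/9411073.
7. D. Lundholm and J. P. Solovej, *Local exclusion and Lieb-Thirring inequalities for intermediate and fractional statistics*, arXiv:1301.3436.
8. V. B. Bulchandani, M. Kulkarni, J. E. Moore and X. Cao, *Quasiparticle kinetic theory for Calogero models*, arXiv:2107.06157.
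9. V. B. Bulchandani and F. H. L. Essler, *Microscopically exact transport equation for the quantum Calogero model*, arXiv:2609.03018.
10. A. Sarkar, *Exact phase-space rotation in the trapped quantum Calogero model*, arXiv:2609.08987.
11. C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); A. P. Polychronakos, Phys. Rev. Lett. **69**, 703 (1992).
12. M. F. E. de Jeu, Invent. Math. **113**, 147 (1993); M. Rösler, Commun. Math. Phys. **192**, 519 (1998).
13. E. M. Opdam, Acta Math. **175**, 75 (1995); T. H. Baker and P. J. Forrester, Duke Math. J. **95**, 1 (1998); C. F. Dunkl and E. M. Opdam, Proc. London Math. Soc. **86**, 70 (2003).
14. K. Takemura, J. Phys. A **30**, 6185 (1997).
15. J. W. Helton and R. E. Howe, in Lecture Notes in Mathematics **345** (Springer, 1973); R. W. Carey and J. D. Pincus, Acta Math. **138**, 153 (1977).
16. S. Fournais, M. Lewin and J. P. Solovej, *The semi-classical limit of large fermionic systems*, arXiv:1510.01124.
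17. P. D. Miller and Z. Xu, Commun. Pure Appl. Math. **64**, 205 (2011); P. Gérard, *The zero dispersion limit for the Benjamin–Ono equation on the line*, arXiv preprint (2023).
18. Y. Brenier and W. Gangbo, Calc. Var. Partial Differential Equations **16**, 147 (2003).
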